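\documentclass[11pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\infl}{inf}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[The seven-term sequence and the wreath product]{The seven-term exact sequence of a group extension via conjugation in a wreath product}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Dekimpe, Hartl and Wauters on the seven-term exact sequence of a group extension, including the group theoretic description of its maps, their cocycle formulas and their naturality. All three of their constructions can be carried out inside one wreath product. There a single conjugation formula identifies them with the maps of an ordinary long exact cohomology sequence. The proof needs neither spectral sequences nor structural results on crossed extensions.
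\end{abstract}

\maketitle

\section{Introduction}

Consider a group extension
\[1\longrightarrow N\longrightarrow G\stackrel{\pi}{\longrightarrow}Q\longrightarrow 1\]
and a $G$-module $M$, and write $H^2(G,M)_1$ for the group of classes in $H^2(G,M)$ that restrict to zero on $N$. In low degrees, the spectral sequence of Lyndon, Hochschild and Serre \cite{HS} yields an exact sequence
\begin{equation}\label{seven}
\begin{split}
0\to H^1(Q,M^N)&\xrightarrow{\infl}H^1(G,M)\xrightarrow{\res}H^1(N,M)^Q\xrightarrow{\tr}H^2(Q,M^N)\\
&\xrightarrow{\infl}H^2(G,M)_1\xrightarrow{\ \rho\ }H^1(Q,H^1(N,M))\xrightarrow{\ \lambda\ }H^3(Q,M^N),
\end{split}
\end{equation}
recorded by Sah \cite{Sah}. Dekimpe, Hartl and Wauters \cite{DHW} established such a sequence with explicit maps. Their $\tr$ comes from the normalizer of a copy of $N$ in $M\rtimes G$, their $\rho$ from the conjugation action on splittings over $N$, and their $\lambda$ is given by a crossed extension due to Huebschmann \cite{HuAut}. Their result, theorem \ref{main} below, is that these constructions give well-defined homomorphisms, natural in the extension and in the module, for which \eqref{seven} is exact.

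The proof in \cite{DHW} treats the maps and their properties one at a time, by means of pull-backs, push-outs and group objects. For $\lambda$ it relies on the identification with a spectral sequence differential in \cite{HuAut}, and on a vanishing criterion for crossed extensions from \cite{HuCr}. Huebschmann \cite{HuEx} later obtained a second proof by showing that $\tr$ and $\rho$ also agree with the maps of the spectral sequence. That proof rests on \cite{HuAut} and on the theory of crossed pairs \cite{HuPairs}.

In this paper we work in the wreath product $W=\Map(G,M)\rtimes G$. Every extension of $G$ by $M$ sits inside $W$, any two splittings over $N$ are conjugate in $W$, and the automorphisms used to define $\lambda$ are conjugations in $W$. As a result, the three constructions turn into maps of the long exact sequence of one short exact sequence of $Q$-modules. Independence of choices, additivity, exactness and naturality then hold for all three at once. We use only two textbook facts: the long exact cohomology sequence with its naturality, and the classification of extensions by $H^2$ (see \cite[Chapters III and IV]{Brown}).

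Several ingredients have appeared before. The dimension shifting of section \ref{sec:sequence} is a standard way to obtain the five-term sequence, see for instance \cite[Section 3.3]{GS}; we follow it two terms further. The modules called $I^N$, $A$ and $B$ below, and the extension of lemma \ref{graph}, occur in Huebschmann's description of the transgression in \cite{HuAut}, recalled in \cite[Section 2.1]{HuEx}. An isomorphism like the one in proposition \ref{prop:tr} is obtained in \cite[Sections 2.3 and 2.5]{HuEx} through automorphism groups of module extensions. The embedding of extensions in a wreath product goes back to Krasner and Kaloujnine \cite{KK}. Our contribution is to use conjugation in $W$ as the link between dimension shifting and all three explicit maps.

We begin with three standard lemmas and the conjugation formula (section \ref{sec:prelim}), and then build an exact sequence of the shape \eqref{seven} (section \ref{sec:sequence}). In sections \ref{sec:tr}, \ref{sec:rho} and \ref{sec:lambda} we recall the constructions of \cite{DHW} and show that they give the maps of this sequence. Section \ref{sec:nat} completes the proof. The cocycle formulas follow in section \ref{sec:cocycle}. In section \ref{sec:more}, which is not needed for the theorem, we recover the eighth term mentioned in \cite{DHW} and the comparison with the spectral sequence.

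\section{Derivations, extensions and the wreath product}\label{sec:prelim}

We use inhomogeneous cochains, with coboundary $\delta$. The class of an extension with a set-theoretic section $t$ is the class of the factor set $f$ defined by $t(g)t(h)=f(g,h)t(gh)$. The group $G$ acts on $\Der(N,M)$ by $({}^gd)(n)=g\,d(g^{-1}ng)$, and this induces the action of $Q$ on $H^1(N,M)$.

\begin{lemma}\label{infres}
Let $X$ be a $G$-module. The derivations $G\to X$ that vanish on $N$ are the maps $y\circ\pi$ with $y\in\Der(Q,X^N)$, and the sequence
\[0\to H^1(Q,X^N)\xrightarrow{\infl}H^1(G,X)\xrightarrow{\res}H^1(N,X)\]
is exact.
\end{lemma}
\begin{proof}
If a derivation $z$ vanishes on $N$, then $z(gn)=z(g)$, and hence $nz(g)=z(ng)=z(g)$. This gives the first claim. A derivation that is inner on $N$ vanishes on $N$ after we subtract an inner derivation, which gives exactness in the middle. Finally, if $g\mapsto gx-x$ vanishes on $N$, then $x\in X^N$, so $\infl$ is injective.
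\end{proof}

\begin{lemma}\label{graph}
Let $X\subseteq Y$ be modules over a group $S$, and let $z:S\to Y/X$ be a derivation. Then
\[E_z=\{(y,s)\in Y\rtimes S\mid y+X=z(s)\}\]
is an extension of $S$ by $X$. Its class is the image of $[z]$ under the connecting map $H^1(S,Y/X)\to H^2(S,X)$.
\end{lemma}
\begin{proof}
The set $E_z$ is the preimage of the graph of $z$, a subgroup of $(Y/X)\rtimes S$ that projects isomorphically onto $S$. A section $s\mapsto(y(s),s)$ of $E_z$ has factor set $\delta y$.
\end{proof}

For a group $S$ and an abelian group $X$, let $S$ act on the group $\Map(S,X)$ of all functions by $(sv)(x)=v(xs)$. Put $I=\Map(G,M)$. We view $M$ as a submodule of $I$ by identifying $m$ with the function $x\mapsto xm$. Put $J=I/M$, and write $\bar v$ for the image of $v\in I$ in $J$.

\begin{lemma}\label{acyclic}
For $k\geq1$ we have $H^k(G,I)=H^k(N,I)=H^k(Q,I^N)=0$.
\end{lemma}
\begin{proof}
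We have $I^N=\Map(Q,M)$, and a choice of coset representatives identifies the $N$-module $I$ with $\Map(N,\Map(Q,M))$. So it suffices to show that $H^k(S,\Map(S,X))=0$. Given a $k$-cocycle $c$, put $b(s_1,\dots,s_{k-1})(x)=c(x,s_1,\dots,s_{k-1})(1)$. The equation $\delta c(x,s_1,\dots,s_k)(1)=0$ then says that $c=\delta b$.
\end{proof}

The wreath product is $W=I\rtimes G$, with multiplication $(v,g)(w,h)=(v+gw,gh)$. We regard $I$ and $G$ as subgroups of $W$. Conjugation is given by
\begin{equation}\label{conj}
(v,g)(w,h)(v,g)^{-1}=(gw+v-h'v,\;h'),\qquad\text{where }h'=ghg^{-1}.
\end{equation}
For $u\in I$, let $\tau_u$ be conjugation by $(-u,1)$, so that $\tau_u(w,h)=(w+hu-u,h)$. This automorphism is the identity on $I$, commutes with the projection to $G$, and sends $(u-nu,n)$ to $(0,n)$.

\section{Construction of the sequence}\label{sec:sequence}

Consider the $Q$-modules $A=I^N/M^N$ and $B=J^N$, with the inclusion $\iota:A\to B$. The preimage of $B$ in $I$ is the $G$-submodule
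\[L=\{v\in I\mid v-nv\in M\text{ for all }n\in N\}.\]
Define
\[\partial:L\to\Der(N,M),\qquad(\partial v)(n)=v-nv.\]
This is a $G$-module map with kernel $I^N$. It is surjective because $H^1(N,I)=0$, and it maps $M$ onto the inner derivations. Setting $\kappa(\bar v)=[\partial v]$, we therefore get an exact sequence of $Q$-modules
\begin{equation}\label{ses}
0\longrightarrow A\stackrel{\iota}{\longrightarrow}B\stackrel{\kappa}{\longrightarrow}H^1(N,M)\longrightarrow0.
\end{equation}
We denote its connecting maps by $\Delta$.

By lemma \ref{acyclic}, the sequences $0\to M^N\to I^N\to A\to0$ and $0\to M\to I\to J\to0$ have bijective connecting maps
\[\sigma:H^k(Q,A)\to H^{k+1}(Q,M^N),\qquad\sigma_S:H^k(S,J)\to H^{k+1}(S,M)\]
for $k\geq1$ and $S=G$ or $N$. The first of these sequences is contained in the second, so naturality of connecting maps gives
\begin{equation}\label{compat}
\sigma_G\circ\infl\circ\,\iota_*=\infl\circ\,\sigma,\qquad\sigma_N\circ\res=\res\circ\,\sigma_G.
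\end{equation}
By the second equation and lemma \ref{infres} for $X=J$, we obtain an isomorphism
\[\theta=\sigma_G\circ\infl:H^1(Q,B)\stackrel{\cong}{\longrightarrow}H^2(G,M)_1.\]

\begin{proposition}\label{prop:exact}
The sequence \eqref{seven} is exact for the homomorphisms
\begin{equation}\label{maps}
\tr=\sigma\Delta,\qquad\rho=\kappa_*\theta^{-1},\qquad\lambda=-\sigma\Delta.
\end{equation}
\end{proposition}
\begin{proof}
Lemma \ref{infres} gives exactness at the first two terms. The long exact sequence of \eqref{ses} contains
\[B^Q\xrightarrow{\kappa}H^1(N,M)^Q\xrightarrow{\Delta}H^1(Q,A)\xrightarrow{\iota_*}H^1(Q,B)\xrightarrow{\kappa_*}H^1(Q,H^1(N,M))\xrightarrow{\Delta}H^2(Q,A).\]
Apply the isomorphisms $\sigma$, $\theta$ and $-\sigma$ to the third, fourth and sixth terms. By \eqref{compat}, the map $\iota_*$ becomes $\infl$.

It remains to see that $\kappa(B^Q)$ is the image of $\res$. An element $\bar v$ lies in $B^Q=J^G$ exactly when the derivation $g\mapsto v-gv$ takes its values in $M$, and then $\kappa(\bar v)$ is the restriction of its class. Every derivation $G\to M$ has this form, since $H^1(G,I)=0$.
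\end{proof}

From now on $\tr$, $\rho$ and $\lambda$ denote the maps \eqref{maps}. We show that the constructions of \cite[Sections 5--7]{DHW} compute them, whatever choices are made. In particular, this proves that those constructions are well defined.

\section{Description of $\tr$}\label{sec:tr}

Take a derivation $d:N\to M$ with $[d]\in H^1(N,M)^Q$. Let $H=\{(d(n),n)\mid n\in N\}$, and let $P$ be the normalizer of $H$ in $M\rtimes G$.

\begin{proposition}\label{prop:tr}
The natural maps form an extension $0\to M^N\to P/H\to Q\to1$, and its class is $\tr[d]$.
\end{proposition}
\begin{proof}
Write $d=\partial u$ with $u\in L$. Then $\Delta[d]$ is represented by the derivation $z:Q\to A$ given by $z(q)=q\bar u-\bar u$. The automorphism $\tau_u$ maps $H$ onto $N$, and it maps $M\rtimes G$ onto $\{(w,g)\in W\mid\bar w=z(\pi g)\}$. By \eqref{conj}, the normalizer of $N$ in $W$ is $I^N\rtimes G$. Hence
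\[\tau_u(P)=\{(w,g)\in I^N\rtimes G\mid\bar w=z(\pi g)\}.\]
So $\tau_u$ induces an isomorphism from $P/H$ to $\tau_u(P)/N=E_z\subseteq I^N\rtimes Q$, which is the identity on $M^N$ and commutes with the projections to $Q$. By lemma \ref{graph}, $E_z$ is an extension of $Q$ by $M^N$ with class $\sigma[z]=\tr[d]$.
\end{proof}

\section{Description of $\rho$}\label{sec:rho}

Take an extension $0\to M\to E\to G\to1$ with class $[E]\in H^2(G,M)_1$. It splits over $N$, so we can choose a homomorphism $s:N\to E$ lifting the inclusion of $N$ in $G$. For $x\in E$ with image $g\in G$, define $d_x:N\to M$ by
\[d_x(n)=x\,s(g^{-1}ng)\,x^{-1}s(n)^{-1}.\]

\begin{proposition}\label{prop:rho}
Each $d_x$ is a derivation. The rule $\pi(g)\mapsto[d_x]$ is a well-defined derivation $Q\to H^1(N,M)$, and its class is $\rho[E]$.
\end{proposition}
\begin{proof}
The maps $d_x$ do not change if we transport $x$ and $s$ along an equivalence of extensions. Since $\sigma_G$ is surjective, lemma \ref{graph} lets us assume that $E=E_z\subseteq W$ for a derivation $z:G\to J$. Since $H^1(N,I)=0$, we then have $s(n)=(u-nu,n)$ for some $u\in I$. Now $\tau_u$ is an equivalence from $E_z$ to $E_{z'}$, where $z'(g)=z(g)+g\bar u-\bar u$. So we may also assume that $s(n)=(0,n)$.

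As $(0,n)\in E_z$, the derivation $z$ vanishes on $N$. By lemma \ref{infres}, $z=y\circ\pi$ for a derivation $y:Q\to B$, and $[E]=\sigma_G[z]=\theta[y]$. For $x=(v,g)\in E$ we have $\bar v=y(\pi g)$, so $v\in L$, and \eqref{conj} gives $d_x=\partial v$. The rule in the statement is therefore the derivation $\kappa\circ y$, whose class is $\kappa_*\theta^{-1}[E]$.
\end{proof}

\section{Description of $\lambda$}\label{sec:lambda}

Recall that a crossed module is a homomorphism $\beta:C\to\Gamma$ with an action of $\Gamma$ on $C$ such that $\beta({}^\gamma e)=\gamma\beta(e)\gamma^{-1}$ and ${}^{\beta(e)}e'=ee'e^{-1}$. A crossed extension of $Q$ by a $Q$-module $X$ is an exact sequence $0\to X\to C\xrightarrow{\beta}\Gamma\to Q\to1$ in which $\beta$ is a crossed module inducing the given action on $X$. To define its class in $H^3(Q,X)$, one chooses lifts $\gamma_q\in\Gamma$ of the elements $q\in Q$, and elements $f(p,q)\in C$ with $\gamma_p\gamma_q=\beta(f(p,q))\gamma_{pq}$. The class is that of the cocycle $c$ determined by
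\begin{equation}\label{three}
{}^{\gamma_p}\!f(q,r)\,f(p,qr)=c(p,q,r)\,f(p,q)\,f(pq,r);
\end{equation}
see \cite[IV.5]{Brown} and \cite[Section 10.4]{DHW}.

Put $\Gamma=\Der(N,M)\rtimes G$ and consider the surjective homomorphism
\[\psi:L\rtimes G\to\Gamma,\qquad\psi(v,g)=(\partial v,g).\]
By \eqref{conj}, the subgroup $M\rtimes N$ is normal in $L\rtimes G$ and commutes elementwise with $\Ker\psi=I^N$. So conjugation induces an action of $\Gamma$ on $M\rtimes N$, and the restriction $\beta:M\rtimes N\to\Gamma$ of $\psi$ is a crossed module. Explicitly,
\[{}^{(d,g)}(m,n)=\big(gm+d(gng^{-1}),\,gng^{-1}\big),\qquad\beta(m,n)=(\partial m,n).\]
These are the formulas of Huebschmann's crossed module in \cite[Section 7]{DHW}, where $\Gamma$ is denoted by $\Aut_G(\underline e_0)$.

For a derivation $D:Q\to H^1(N,M)$, consider the subgroup
\[\Gamma_D=\{(d,g)\in\Gamma\mid[d]=D(\pi g)\}.\]
It maps onto $Q$. The kernel consists of the pairs $(d,n)$ with $d$ inner and $n\in N$, so it is the image of $\beta$. Since $\Ker\beta=M^N$, we have a crossed extension
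\begin{equation}\label{crossed}
0\longrightarrow M^N\longrightarrow M\rtimes N\stackrel{\beta}{\longrightarrow}\Gamma_D\longrightarrow Q\longrightarrow1.
\end{equation}

\begin{proposition}\label{prop:lambda}
The class of \eqref{crossed} is $\lambda[D]$.
\end{proposition}
\begin{proof}
Choose $\gamma_q\in\Gamma_D$ and $f(p,q)\in M\rtimes N$ as above, and lift $\gamma_q$ along $\psi$ to $x_q=(v_q,g_q)$. Then
\[x_px_q=a(p,q)\,f(p,q)\,x_{pq}\qquad\text{with }a(p,q)\in\Ker\psi=I^N.\]
Projecting this equation to $B\rtimes Q$ gives $\delta\bar v=\bar a$. Since $\kappa(\bar v_q)=D(q)$, it follows that $\Delta[D]=[\bar a]$, and so $\lambda[D]=-[\delta a]$.

Now expand $x_p(x_qx_r)=(x_px_q)x_r$ and cancel $x_{pqr}$. As $I^N$ commutes with $M\rtimes N$, we find
\[\big(p\,a(q,r)+a(p,qr)\big)\cdot{}^{\gamma_p}\!f(q,r)\,f(p,qr)=\big(a(p,q)+a(pq,r)\big)\cdot f(p,q)\,f(pq,r).\]
Comparison with \eqref{three} shows that $c=-\delta a$.
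\end{proof}

\section{Naturality and the main theorem}\label{sec:nat}

Let $1\to N'\to G'\to Q'\to1$ be a second extension and $M'$ a $G'$-module. Let $\varphi:G'\to G$ be a homomorphism with $\varphi(N')\subseteq N$, and let $\mu:M\to M'$ be additive with $\mu(\varphi(g')m)=g'\mu(m)$. Such a pair induces a map from each term of \eqref{seven} to its primed counterpart. Naturality means that these maps commute with those of the sequence.

\begin{theorem}[Dekimpe, Hartl, Wauters]\label{main}
For every group extension $1\to N\to G\to Q\to1$ and every $G$-module $M$, the constructions of sections \ref{sec:tr}, \ref{sec:rho} and \ref{sec:lambda} give well-defined homomorphisms $\tr$, $\rho$ and $\lambda$. With these maps, the sequence \eqref{seven} is exact, and it is natural in the extension and in the module.
\end{theorem}
\begin{proof}
By propositions \ref{prop:tr}, \ref{prop:rho} and \ref{prop:lambda}, the constructions give the homomorphisms \eqref{maps}. Exactness is proposition \ref{prop:exact}.

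The map $I\to I'$ given by $v\mapsto\mu\circ v\circ\varphi$ extends $\mu$ and is equivariant along $\varphi$. Hence it sends $I^N$ to $(I')^{N'}$ and $L$ to $L'$, and $\partial(\mu\circ v\circ\varphi)=\mu\circ\partial v\circ\varphi|_{N'}$. It thus induces morphisms of the three short exact sequences of section \ref{sec:sequence}. So $\Delta$, $\sigma$, $\sigma_G$ and $\kappa_*$ are natural, as are $\infl$ and $\res$. The same then holds for $\theta$ and for the maps \eqref{maps}.
\end{proof}

\section{Cocycle formulas}\label{sec:cocycle}

We now derive the formulas of \cite[Section 10]{DHW}. Choose a section $\alpha:Q\to G$ and write $\alpha(p)\alpha(q)=n_{p,q}\,\alpha(pq)$.

\subsection{The map $\tr$}
Let $d$, $H$ and $P$ be as in section \ref{sec:tr}. Since $[d]$ is invariant, there is a map $\eta:Q\to M$ with $({}^{\alpha(q)}d-d)(n)=n\eta(q)-\eta(q)$. By \eqref{conj}, the elements $y_q=(\eta(q),\alpha(q))$ lie in $P$. We have $y_py_qy_{pq}^{-1}=F(p,q)\cdot(d(n_{p,q}),n_{p,q})$, where
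\[F(p,q)=\eta(p)+\alpha(p)\eta(q)-n_{p,q}\,\eta(pq)-d(n_{p,q}).\]
So $F$ is a factor set of $P/H$, and it represents $\tr[d]$. In \cite{DHW} this formula is traced to Guichardet. Alternatively, let $t:G\to P$ be a section with $t(N)=H$ and factor set $f$. Then the section $q\mapsto t(\alpha(q))H$ gives the representative $f(\alpha(p),\alpha(q))-f(n_{p,q},\alpha(pq))$, which \cite{DHW} traces to Rousseau.

\subsection{The map $\rho$}
Let $f$ be a $2$-cocycle on $G$ that vanishes on $N\times N$. It is the factor set of a section $t:G\to E$ whose restriction $s$ to $N$ is a homomorphism, and every class in $H^2(G,M)_1$ arises in this way. We have $t(g)s(g^{-1}ng)=f(g,g^{-1}ng)t(ng)$ and $s(n)t(g)=f(n,g)t(ng)$. By proposition \ref{prop:rho} with $x=t(g)$, the class $\rho[f]$ is represented by
\[\pi(g)\longmapsto\big[\,n\mapsto f(g,g^{-1}ng)-f(n,g)\,\big].\]

\subsection{The map $\lambda$}
Choose derivations $D_q$ representing the classes $D(q)$, and a map $F':Q\times Q\to M$ with $\partial F'(p,q)=D_p+{}^{\alpha(p)}D_q-D_{pq}$. Then $\lambda[D]$ is represented by
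\[c(p,q,r)=\alpha(p)F'(q,r)-F'(pq,r)+F'(p,qr)-F'(p,q)+\big({}^{\alpha(pq)}D_r\big)(n_{p,q}).\]
Indeed, write $D_q=\partial v_q$, and let $\delta_\alpha$ be the coboundary formula with $p$ acting as $\alpha(p)$. The cochain $a=\delta_\alpha v-F'$ takes its values in $\Ker\partial=I^N$ and satisfies $\bar a=\delta\bar v$. So $\lambda[D]$ is represented by $-\delta a=\delta_\alpha F'-\delta_\alpha\delta_\alpha v$. This equals $c$, because
\[(\delta_\alpha\delta_\alpha v)(p,q,r)=\alpha(p)\alpha(q)v_r-\alpha(pq)v_r=-\big({}^{\alpha(pq)}D_r\big)(n_{p,q}).\]

If $N$ acts trivially on $M$, we may take $\eta=0$ and $F'=0$. Then $\tr[d]$ is represented by $-d(n_{p,q})$, and if the extension also splits, both $\tr$ and $\lambda$ vanish. These are the statements of \cite[Sections 9 and 12]{DHW}.

\section{More on the sequence}\label{sec:more}

\begin{corollary}
If $H^2(N,M)^Q=0$, then the image of $\lambda$ is the kernel of $\infl:H^3(Q,M^N)\to H^3(G,M)$.
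\end{corollary}
\begin{proof}
The isomorphism $\sigma_N$ is $Q$-equivariant by naturality, so $H^1(N,J)^Q=0$. By the theorem applied to $J$, the map $\infl:H^2(Q,B)\to H^2(G,J)$ is injective. By \eqref{compat}, the kernel in question is therefore $\sigma(\Ker\iota_*)$, and $\Ker\iota_*$ is the image of $\Delta$.
\end{proof}

To compare with the spectral sequence, we first fix its sign conventions. Continue $M\subseteq I^0=I$ by $J\subseteq I^1=\Map(G,J)$, and so on, to a resolution $(I^\bullet,\varepsilon)$ of $M$. Let $K$ be the total complex of $C^i(Q,(I^j)^N)$, and for $S=G$ or $N$ let $T(S)$ be that of $C^i(S,I^j)$. Both carry the differential $\delta+(-1)^i\varepsilon$. The inclusion of $C^\bullet(S,M)$ identifies the cohomology of $T(S)$ with $H^\bullet(S,M)$. The Lyndon--Hochschild--Serre spectral sequence is that of $K$, filtered by $i$. Its $E_2$-term and its limit are identified through the inclusion $(I^\bullet)^N\to T(N)$ and the inflation $K\to T(G)$.

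\begin{corollary}[Huebschmann \cite{HuAut,HuEx}]
We have $\tr=d_2^{0,1}$ and $\lambda=d_2^{1,1}$, and $\rho$ is the canonical map $H^2(G,M)_1\to E_\infty^{1,1}\subseteq E_2^{1,1}$.
\end{corollary}
\begin{proof}
In degree one, the complex $(I^\bullet)^N$ has cocycles $B$ and coboundaries $A$. The differential of $v\in L$ in $T(N)$ is $\bar v-\partial v$, so $B/A$ is identified with $H^1(N,M)$ by $\kappa$. A class in $E_2^{i,1}$ is thus represented by some $b\in C^i(Q,B)$ with $\delta b=\bar a$, where $a\in C^{i+1}(Q,I^N)$. The differential of $b+(-1)^ia$ in $K$ is $(-1)^i\delta a$. Hence $d_2^{i,1}=(-1)^i\sigma\Delta$, which gives the first two claims.

A derivation $y:Q\to B$ is a cocycle of $K$, with class $\kappa_*[y]$ in $E_2^{1,1}$. If $v\in C^1(G,I)$ lifts $y\circ\pi$, then the differential of $v$ in $T(G)$ is $\delta v-y\circ\pi$. So the class of $y$ in $H^2(G,M)$ is $[\delta v]=\theta[y]$, and the canonical map is $\kappa_*\theta^{-1}=\rho$.
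\end{proof}

\end{document}
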